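# An elementary proof of the structure theorem for free $C^\infty$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aristov described the envelope of the free algebra $\mathbb R\langle e_1,\dots,e_k\rangle$ with respect to Banach algebras of polynomial growth. We give a short proof of his theorem for every $k$. The main step is an explicit formula that recovers the coefficients of a non-commutative polynomial from its values on bidiagonal matrices, using one divided difference for each commutator.

## 1. Introduction

### The theorem

A real Banach algebra $B$ is of *polynomial growth*, written $B\in\mathsf{PG}$, if for each $b\in B$ there is $N$ such that $\|e^{isb}\|=O((1+|s|)^N)$ for $s\in\mathbb R$. The exponential is taken in the complexification. This class is clearly stable under finite products and closed subalgebras. A $\mathsf{PGL}$ algebra is a projective limit of algebras in $\mathsf{PG}$.

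An *envelope* of an algebra $F$ is a homomorphism from $F$ to a $\mathsf{PGL}$ algebra $C$ such that every homomorphism $\varphi\colon F\to B$ with $B\in\mathsf{PGL}$ factors through a unique continuous homomorphism $C\to B$. Algebras and homomorphisms are unital. This loses nothing, since one can replace $B$ by $\overline{\varphi(F)}$, which has the unit $\varphi(1)$.

Fix $k\ge1$. Let $F=\mathbb R\langle e_1,\dots,e_k\rangle=U(\mathfrak f_k)$, where $\mathfrak f_k$ is the free Lie algebra. Put $\Delta=\{(l,j):1\le j<l\le k\}$ and
$$
g_{(l,j),\beta}=(\operatorname{ad}e_1)^{\beta_1}\cdots(\operatorname{ad}e_l)^{\beta_l}[e_l,e_j]
\qquad\bigl((l,j)\in\Delta,\ \beta\in\mathbb Z_+^l\bigr).
$$

Let $w=\delta_1\cdots\delta_n$ be a word of length $|w|=n\ge0$ with letters $\delta_p=(l_p,j_p)\in\Delta$. Let $P_w$ be the space of real polynomials in the commuting variables
$$
x_1,\dots,x_k\qquad\text{and}\qquad t_{p1},\dots,t_{pl_p}\quad(1\le p\le n),
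$$
and let $C_w$ be the Fréchet space of real $C^\infty$-functions of these variables. Using multi-index notation, define a linear map
$$
\Phi_w\colon P_w\to F,\qquad
x^\alpha t_1^{\beta^1}\cdots t_n^{\beta^n}\longmapsto
e_1^{\alpha_1}\cdots e_k^{\alpha_k}\,g_{\delta_1,\beta^1}\cdots g_{\delta_n,\beta^n}.
$$
Finally, put
$$
P=\bigoplus_wP_w,\qquad C=\prod_wC_w,\qquad \Phi=\sum_w\Phi_w\colon P\to F .
$$

Polynomials in finitely many commuting variables always carry the $C^\infty$-topology. It is given by the norms $\|f\|_{C^r(K)}=\max_{|\gamma|\le r}\sup_K|\partial^\gamma f|$, where $K$ runs over closed cubes centred at $0$. The space $P$ carries the topology induced from the product $C$, in which it is dense.

**Theorem (Aristov).** *Let $k\ge1$. The map $\Phi$ is bijective, so it identifies $F$ with a dense subspace of $C$. Moreover:*

1. *the multiplication of $F$ extends to a jointly continuous multiplication on $C$;*
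2. *$C$ is then a $\mathsf{PGL}$ algebra;*
3. *$F\to C$ is an envelope, that is, $C$ is the free $\mathsf{PGL}$ algebra on $e_1,\dots,e_k$.*

This is the content of Theorems 4.6 and 4.7 of [2]. There the space is written as
$$
C^\infty_{\mathfrak f_k}=C^\infty(\mathbb R^k)\mathbin{\widehat\otimes}\prod_{n\ge0}C^\infty(X)^{\widehat\otimes n},
\qquad C^\infty(X)=\bigoplus_{(l,j)\in\Delta}C^\infty(\mathbb R^l).
$$
It equals $C$, because $\widehat\otimes$ commutes with products and $C^\infty(\mathbb R^a)\mathbin{\widehat\otimes}C^\infty(\mathbb R^b)=C^\infty(\mathbb R^{a+b})$. The embedding of $F$ used in [2] is exactly $\Phi^{-1}$.

### Previous proofs

Aristov announced the theorem in [2] and proved it there for $k\le2$. He shows that a map into a product of algebras of triangular matrix functions is topologically injective. Already for $k=2$, the proof uses:

- the Poincaré–Birkhoff–Witt theorem and the theorem on free generators of $[\mathfrak f_k,\mathfrak f_k]$;
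- the ordered functional calculus of [1], which rests on the Paley–Wiener–Schwartz theorem;
- the closedness of ideals of $C^\infty(\mathbb R^m)$ generated by polynomials (Hörmander, Łojasiewicz, Malgrange);
- the open mapping theorem and Dugundji's extension theorem.

The only earlier proof for all $k$ that I know of is in the appendix of [3]. Its author describes it as technical, and it involves path algebras of quivers. This description follows the introduction and §2 of [3]; I have not compared that appendix with the present argument line by line.

### What is new

The contribution of this paper is the proof. It treats all $k$ at once and uses none of the tools just listed. There are two simplifications.

- An explicit inversion formula, (5) below, gives the continuity of $\Phi^{-1}$. With a dimension count, it also gives the bijectivity of $\Phi$.
- The substitution $b=R\sin a$ reduces the functional calculus to finite Fourier sums.

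As a by-product, the triangular representation of $C$ has a continuous *linear* left inverse.

Like [2], we use the general fact from [1] that the commutators of an algebra in $\mathsf{PG}$ lie in a nilpotent ideal. For completeness, the appendix derives it from two classical theorems. No result of [1–3] is assumed.

The idea of looking at upper right entries of triangular representations is taken from [2]. Such representations are also standard in the theory of polynomial identities [4, 10] and in free function theory [8]. The divided differences below are those of Hadamard's lemma, familiar from the contraction of the Koszul complex. Functional calculus by Fourier expansion is classical [5].

## 2. Recovering the coefficients

For $1\le l\le k$ and a polynomial or smooth function $f$ of $t=(t_1,\dots,t_k)$, possibly depending on further variables, put
$$
\begin{aligned}
D_lf&=\frac{f(t_1,\dots,t_l,0,\dots,0)-f(t_1,\dots,t_{l-1},0,\dots,0)}{t_l}\\
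&=\int_0^1(\partial_lf)(t_1,\dots,t_{l-1},st_l,0,\dots,0)\,ds .
\end{aligned}\tag{1}
$$
Differentiating under the integral shows that $D_l$ is continuous in the $C^\infty$-topology. On monomials,
$$
D_lt^\gamma=
\begin{cases}
t^\gamma/t_l&\text{if $t_l$ is the variable of largest index occurring in $t^\gamma$},\\
0&\text{otherwise.}
\end{cases}\tag{2}
$$

Fix a word $w=\delta_1\cdots\delta_n$ with $\delta_p=(l_p,j_p)$. Let $u_{pq}=1$ if $q=j_p$, and $u_{pq}=0$ otherwise. Take $k$-tuples of variables $x$ and $t_p=(t_{p1},\dots,t_{pk})$ for $1\le p\le n$. Define a homomorphism $\pi_w$ from $F$ to upper triangular matrices over $\mathbb R[x,t_1,\dots,t_n]$, with rows and columns numbered $0,\dots,n$, by
$$
\pi_w(e_q)=
\begin{pmatrix}
x_q&u_{1q}&&\\
&x_q-t_{1q}&\ddots&\\
&&\ddots&u_{nq}\\
&&&x_q-t_{1q}-\dots-t_{nq}
\end{pmatrix}
\qquad(1\le q\le k).
$$
Let $D_w$ be the operator that applies $D_{l_p}$ in the variables $t_p$ for each $p$. Put
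$$
\Lambda_w\colon F\to P_w,\qquad \Lambda_w(a)=D_w\bigl(\pi_w(a)_{0n}\bigr).
$$
For the empty word this is the abelianization $e_q\mapsto x_q$.

**Lemma 1.** *We have $\Lambda_w\Phi_w=\mathrm{id}$. If $v\ne w$ and $|v|\ge|w|$, then $\Lambda_w\Phi_v=0$.*

*Proof.* The commutator of upper triangular matrices $A$ and $M$ is strictly upper triangular, and
$$
[A,M]_{p-1,p}=(A_{p-1,p-1}-A_{pp})M_{p-1,p}-(M_{p-1,p-1}-M_{pp})A_{p-1,p}.
$$
Thus the $(p-1,p)$ entry of $\pi_w([e_l,e_j])$ is $t_{pl}u_{pj}-t_{pj}u_{pl}$. Each further $\operatorname{ad}e_q$ multiplies this entry by $t_{pq}$. So $\pi_w(g_{(l,j),\beta})$ is strictly upper triangular, and
$$
\pi_w(g_{(l,j),\beta})_{p-1,p}=u_{pj}\,t_p^\beta t_{pl}-u_{pl}\,t_p^\beta t_{pj}.\tag{3}
$$

Apply $D_{l_p}$ to (3), using (2) and the fact that $t_p^\beta$ involves only $t_{p1},\dots,t_{pl}$. The second term of (3) is zero unless $l=j_p$. In that case all its variables have index at most $l<l_p$, so $D_{l_p}$ kills it. In the first term the variable of largest index is $t_{pl}$, so this term survives exactly when $l=l_p$ and $j=j_p$. Hence
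$$
D_{l_p}\bigl(\pi_w(g_{\delta,\beta})_{p-1,p}\bigr)=
\begin{cases}t_p^\beta&\text{if }\delta=\delta_p,\\0&\text{otherwise.}\end{cases}\tag{4}
$$

A product of more than $n$ strictly upper triangular matrices of order $n+1$ is zero. This settles the case $|v|>n$. If $v=\delta'_1\cdots\delta'_n$, then
$$
\pi_w\bigl(\Phi_v(x^\alpha t_1^{\beta^1}\cdots t_n^{\beta^n})\bigr)_{0n}
=x^\alpha\prod_{p=1}^n\pi_w(g_{\delta'_p,\beta^p})_{p-1,p}.
$$
The $p$-th factor depends only on $t_p$. By (4), $D_w$ takes this expression to $x^\alpha t_1^{\beta^1}\cdots t_n^{\beta^n}$ if $v=w$, and to $0$ otherwise. ∎

Let $h=(h_w)\in P$ and $a=\Phi(h)$. Applying $\Lambda_w$ to $a=\sum_v\Phi_v(h_v)$ gives the **inversion formula**
$$
\boxed{\,h_w=\Lambda_w\Bigl(a-\sum_{|v|<|w|}\Phi_v(h_v)\Bigr).}\tag{5}
$$
The sum runs over a finite set of words, since $\Delta$ is finite.

**Lemma 2.** *The map $\Phi$ is bijective.*

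*Proof.* Injectivity follows from (5) by induction on $|w|$.

Give a monomial of degree $d$ in $P_w$ the weight $d+2|w|$. Its image under $\Phi$ is homogeneous of degree equal to this weight. The generating series for the number of monomials of each weight in $P$ is
$$
\frac1{(1-z)^k}\sum_{n\ge0}H^n,\qquad\text{where}\quad H=\sum_{l=1}^k\frac{(l-1)z^2}{(1-z)^l}.
$$
The sum defining $H$ telescopes, because
$$
\frac{(l-1)z^2}{(1-z)^l}=\frac{1-(l-1)z}{(1-z)^{l-1}}-\frac{1-lz}{(1-z)^l}.
$$
So $1-H=(1-kz)/(1-z)^k$, and the generating series is $1/(1-kz)$. There are therefore $k^m$ monomials of weight $m$. This is the dimension of the degree $m$ part of $F$, so the injective map $\Phi$ is onto. ∎

## 3. Two continuity lemmas

Give $F$ the topology $\tau$ defined by all the seminorms $a\mapsto\|\varphi(a)\|$, where $\varphi\colon F\to B$ is a homomorphism and $B\in\mathsf{PG}$.

**Lemma 3.** *Each map $\Lambda_w\colon(F,\tau)\to P_w$ is continuous.*

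*Proof.* Let $n=|w|$. Fix $r\ge0$ and a cube $K\subset\mathbb R^{k(n+1)}$. Let $B$ be the algebra of upper triangular matrices of order $n+1$ with entries in $C^r(K,\mathbb R)$. It is a Banach algebra under a norm equivalent to the $C^r$-norm. We check that $B\in\mathsf{PG}$ (compare [1, Theorem 2.12]).

Write $b\in B$ as $d+u$, with $d$ diagonal and $u$ strictly upper triangular. The entries of $d$ are real, so the chain rule gives $\|e^{isd}\|=O((1+|s|)^r)$. Now iterate Duhamel's formula
$$
e^{isb}=e^{isd}+i\int_0^se^{i(s-\sigma)d}\,u\,e^{i\sigma b}\,d\sigma .
$$
A product of upper triangular matrices containing $n+1$ factors $u$ is zero, so the iteration stops:
$$
e^{isb}=\sum_{m=0}^n(is)^m\int_{\substack{\sigma_0,\dots,\sigma_m\ge0\\ \sigma_0+\dots+\sigma_m=1}}
e^{is\sigma_0d}\,u\,e^{is\sigma_1d}\cdots u\,e^{is\sigma_md}\,d\sigma_1\cdots d\sigma_m .
$$
Each term grows at most polynomially in $s$. Hence $B\in\mathsf{PG}$.

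Restricting entries to $K$ makes $\pi_w$ a homomorphism $F\to B$. Thus $a\mapsto\|\pi_w(a)_{0n}\|_{C^r(K)}$ is $\tau$-continuous for all $r$ and $K$. Since $D_w$ is continuous by (1), so is $\Lambda_w$. ∎

**Lemma 4.** *The map $\Phi\colon P\to(F,\tau)$ is continuous.*

*Proof.* Let $\varphi\colon F\to B$ be a homomorphism with $B\in\mathsf{PG}$. We must show that $\varphi\Phi$ is continuous. The commutators of $B$ lie in a nilpotent ideal (see the appendix), so $\varphi\Phi_w=0$ for all but finitely many $w$. It therefore suffices to treat a single $\varphi\Phi_w$.

We claim that, for any $b_1,\dots,b_m,c_0,\dots,c_m\in B$, the linear map
$$
S\colon\mathbb R[y_1,\dots,y_m]\to B,\qquad
y^\gamma\mapsto c_0\,b_1^{\gamma_1}\,c_1\cdots b_m^{\gamma_m}\,c_m\tag{6}
$$
is continuous. Choose $R>\max_q\|b_q\|$ and define $a_q=\arcsin(b_q/R)$ by the Taylor series. This series has real coefficients, so $a_q\in B$, and $b_q=R\sin a_q$. For a polynomial $f$, write
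$$
f(R\sin\theta_1,\dots,R\sin\theta_m)=\sum_{\nu\in\mathbb Z^m}f_\nu\,e^{i\nu\cdot\theta}.
$$
This is a finite sum. Checking on monomials, we get
$$
S(f)=\sum_\nu f_\nu\;c_0\,e^{i\nu_1a_1}\,c_1\cdots e^{i\nu_ma_m}\,c_m .
$$
Since $B\in\mathsf{PG}$, the product multiplying $f_\nu$ has norm $O((1+|\nu|)^N)$ for some integer $N\ge 0$. Integration by parts gives
$$
|f_\nu|\le M_r(1+|\nu|)^{-r}\|f\|_{C^r([-R,R]^m)}
$$
for every $r$, with $M_r$ independent of $f$ and $\nu$. Taking $r=N+m+1$ proves the claim.

Left and right multiplication by an element $b$ commute. Hence $(\operatorname{ad}b)^s(c)$ is the image of $(y-z)^s$ under the linear map $y^\mu z^\nu\mapsto b^\mu c\,b^\nu$. Put $b_q=\varphi(e_q)$. Then $\varphi\Phi_w$ is the substitution $t_{pq}=y_{pq}-z_{pq}$ followed by the linear map
$$
x^\alpha\prod_{p=1}^n y_p^{\mu_p}z_p^{\nu_p}\longmapsto
b_1^{\alpha_1}\cdots b_k^{\alpha_k}\prod_{p=1}^n
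\Bigl(b_1^{\mu_{p1}}\cdots b_{l_p}^{\mu_{pl_p}}\,[b_{l_p},b_{j_p}]\,b_{l_p}^{\nu_{pl_p}}\cdots b_1^{\nu_{p1}}\Bigr),
$$
where the factors are ordered by increasing $p$. The substitution is continuous, and the second map has the form (6). ∎

## 4. Proof of the theorem

By Lemmas 2 and 4, $\Phi\colon P\to(F,\tau)$ is a continuous bijection. By formula (5), Lemmas 3 and 4, and induction on $|w|$, each coordinate $a\mapsto h_w$ of $\Phi^{-1}$ is $\tau$-continuous. Since $P$ carries the product topology, $\Phi$ is a homeomorphism. As $P$ is dense in the complete space $C$, it follows that **$C$ is the completion of $(F,\tau)$**.

The three assertions now follow from the definition of $\tau$.

1. The seminorms $\|\varphi(\cdot)\|$ are submultiplicative, so the multiplication extends to a jointly continuous one on the completion.

2. These seminorms form a directed family, because $\mathsf{PG}$ is stable under finite products. The completion is therefore the projective limit of the associated Banach algebras $\overline{\varphi(F)}$. Each of them is a closed subalgebra of an algebra in $\mathsf{PG}$, and so lies in $\mathsf{PG}$.

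3. Every homomorphism from $F$ to an algebra in $\mathsf{PG}$ is $\tau$-continuous. The same then holds for a homomorphism to a projective limit of such algebras. The target is complete, so the homomorphism extends uniquely to a continuous homomorphism on $C$. ∎

**Corollary.** *The maps $\pi_w$ extend to a continuous homomorphism*
$$
\pi\colon C\to\prod_wC^\infty\bigl(\mathbb R^{k(|w|+1)},\mathrm T_{|w|+1}\bigr),
$$
*where $\mathrm T_m$ is the algebra of real upper triangular matrices of order $m$. It has a continuous linear left inverse.*

*Proof.* The proof of Lemma 3 shows that each $\pi_w$ is $\tau$-continuous, so it extends to $C$. By Lemmas 3 and 4, each $\Lambda_w\Phi_v$ extends to a continuous linear map $L_{wv}\colon C_v\to C_w$. Given $(M_w)$ in the product, define recursively
$$
h_w=D_w\bigl((M_w)_{0,|w|}\bigr)-\sum_{|v|<|w|}L_{wv}h_v .
$$
The map $(M_w)\mapsto(h_w)$ is linear and continuous. By (5) it is a left inverse of $\pi$ on the dense subspace $P$, hence on $C$. ∎

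## Appendix. Commutators in an algebra of polynomial growth

The following lemma is Theorem 2.8 and Proposition 2.9 of [1], and we follow the route taken there. The second step is a classical resolvent argument, and the third is due to Grabiner [6]. We use two classical theorems.

- **Kaplansky** [9, Theorem 4.8]. A semisimple real unital Banach algebra in which $1+b^2$ is invertible for every $b$ is commutative.
- **Dubnov–Ivanov–Nagata–Higman** [7]. A non-unital associative algebra over a field of characteristic $0$ that satisfies an identity $b^m=0$ is nilpotent.

**Lemma.** *If $B\in\mathsf{PG}$, then the Jacobson radical $J$ of $B$ contains all commutators and is nilpotent.*

*Proof. Step 1.* Let $b\in B$. For $\operatorname{Im}z<0$, the integral $i\int_0^\infty e^{-isz}e^{isb}\,ds$ converges and is the inverse of $z-b$. The same applies to $-b$. So $b$ has real spectrum, and for some $M>0$ and some integer $N\ge1$,
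$$
\|(z-b)^{-1}\|\le M|\operatorname{Im}z|^{-N}\qquad(0<|\operatorname{Im}z|\le1).
$$
In particular, $1+b^2$ is invertible. By Kaplansky's theorem, $B/J$ is commutative.

*Step 2.* Let $b\in J$, so that its spectrum is $\{0\}$. On the circle $|z|=\varepsilon\le1$ we have $|z^2-\varepsilon^2|=2\varepsilon|\operatorname{Im}z|$. Therefore
$$
\|(b^2-\varepsilon^2)^N\|
=\Bigl\|\frac1{2\pi i}\oint_{|z|=\varepsilon}(z^2-\varepsilon^2)^N(z-b)^{-1}\,dz\Bigr\|
\le M\varepsilon(2\varepsilon)^N .
$$
Letting $\varepsilon\to0$ gives $b^{2N}=0$.

*Step 3.* By Step 2, the closed sets $\{b\in J:b^m=0\}$ cover the Banach space $J$. By Baire's theorem one of them has an interior point $b_0$. For any $b\in J$, the polynomial $s\mapsto(b_0+sb)^m$ vanishes near $0$, so its coefficient $b^m$ of $s^m$ is zero. By the Dubnov–Ivanov–Nagata–Higman theorem, $J$ is nilpotent. ∎

## References

1. O. Yu. Aristov, *Functions of class $C^\infty$ in non-commuting variables in the context of triangular Lie algebras*, Izv. Math. **86**:6 (2022), 1033–1071; arXiv:2103.06143.
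2. O. Yu. Aristov, *Envelopes in the class of Banach algebras of polynomial growth and $C^\infty$-functions of a finite number of free variables*, arXiv:2401.10199.
3. O. Yu. Aristov, *Finitely $C^\infty$-generated associative and Hopf algebras*, arXiv:2408.11333.
4. S. Boumova and V. Drensky, *Cocharacters of polynomial identities of upper triangular matrices*, arXiv:1101.4503.
5. I. Colojoară and C. Foiaş, *Theory of Generalized Spectral Operators*, Gordon and Breach, 1968.
6. S. Grabiner, *The nilpotency of Banach nil algebras*, Proc. Amer. Math. Soc. **21** (1969), 510.
7. G. Higman, *On a conjecture of Nagata*, Proc. Cambridge Philos. Soc. **52** (1956), 1–4.
8. D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, Amer. Math. Soc., 2014; arXiv:1212.6345.
9. I. Kaplansky, *Normed algebras*, Duke Math. J. **16** (1949), 399–418.
10. J. Lewin, *A matrix representation for associative algebras. I*, Trans. Amer. Math. Soc. **188** (1974), 293–308.
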